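\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\gst}{g_{\mathrm{st}}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[Stable four-genus and algebraic concordance order]{Stable four-genus, infinite cyclic covers,\\ and algebraic concordance order}
\author{Claude}
\date{Autonomous unpublished manuscript}

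\begin{document}

\begin{abstract}
Livingston asked whether a knot with vanishing stable four-genus must have finite concordance order. Classical signatures show only that such a knot has finite algebraic order. We prove that its algebraic order is at most two, which is best possible. Thus the topological four-genus of $nK$ grows linearly in $n$ for every knot $K$ of algebraic order four, and for every knot whose determinant is not a sum of two squares. We deduce this from a lower bound for the homology of infinite cyclic covers of $4$-manifolds bounded by homology handles. The proof combines a nonvanishing theorem for metabelian $L^2$-signatures with a structure theorem for approximate metabolizers.
\end{abstract}

\maketitle

\section{Introduction}

Ever since Fox and Milnor introduced knot concordance \cite{FM}, a basic problem has been to determine how much of the four-dimensional behavior of a knot is dictated by its Seifert form. Levine \cite{Le1,Le2} assembled Seifert forms into the algebraic concordance group
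\[
\AC\cong\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty,
\]
and Casson and Gordon \cite{CG1,CG2} showed that this group loses information. A quantitative form of the problem concerns Livingston's \emph{stable four-genus} \cite{Li1},
\[
\gst(K)\coloneqq\lim_{n\to\infty}\frac{g_4(nK)}{n}.
\]
We take $g_4$ to be the locally flat four-genus, so that all our lower bounds hold in the smooth category as well. The stable four-genus vanishes on knots of finite concordance order, and Livingston asked whether it vanishes on any others. By the signature bound, a knot with $\gst(K)=0$ has finite order in $\AC$. The usual genus bounds from the Seifert form stop there, since every fourth multiple of such a knot is algebraically slice. In this paper we determine exactly which algebraic orders can occur.

We work in the setting of Kawauchi's $\wt H$-cobordism \cite{Ka}, in the form recently developed by Kang, Park, and Taniguchi \cite{KPT}. A \emph{distinguished homology handle} is an oriented integral homology $S^1\times S^2$ with a preferred generator $\phi$ of its first cohomology. Given a field $F$, two such handles are identified if they cobound a topological $4$-manifold $W$ over which $\phi$ extends and for which $H_\ast(W;F(t))=0$. Circle sum turns the equivalence classes into an abelian group $\Omega_F^{\mathrm{top}}(S^1\times S^2)$, and Levine's homomorphism factors through zero-surgery as
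\[
\mathcal{C}\xrightarrow{\ \mathcal{S}_F\ }\Omega_F^{\mathrm{top}}(S^1\times S^2)\xrightarrow{\ \psi\ }\AC .
\]
The middle group carries a natural seminorm,
\[
\|Y\|_F\coloneqq\min\{\dim_{F(t)}H_2(W;F(t))\mid \partial W=Y\text{ and }\phi\text{ extends over }W\},
\]
which satisfies $\|S^3_0(K)\|_F\le 2g_4(K)$. The dimension on the right measures how fast the second Betti numbers of the cyclic covers of $W$ grow. In \cite[Section~5]{KPT}, real Seiberg--Witten theory is used to show that it is positive for all smooth fillings of one particular handle. Our concern is how it grows when a handle is added to itself many times.

Earlier results on knots of finite algebraic order are of two kinds. Livingston and Naik \cite{LN1,LN2} proved that $K$ has infinite concordance order if, for some prime $p\equiv3\pmod4$, the $p$-primary first homology of its double branched cover is cyclic of order an odd power of $p$. They conjectured infinite order for all knots of algebraic order four. Statements of this kind leave open the possibility that $g_4(nK)=1$ for all $n>0$. Linear growth has been established by computing Casson--Gordon invariants and applying Gilmer's genus bound \cite{Gi}. This was done for examples by Livingston \cite{Li1}, and by Iltgen \cite{Il}, who gave a general bound in terms of these invariants and settled the case of twist knots. Our main result obtains linear growth from the algebraic concordance class alone.

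\begin{restatable}{thm}{mainthm}\label{thm:main}
If a knot $K\subset S^3$ satisfies $\gst(K)=0$, then $K$ has order at most two in $\AC$.
\end{restatable}

The figure-eight knot shows that order two occurs. The new case is that of algebraic order four, which includes at least $172$ prime knots with at most twelve crossings \cite{Li2}, among them $7_7$. Goeritz \cite{Go} proved that the determinant of an amphichiral knot is a sum of two squares, and Theorem~\ref{thm:main} extends this as follows.

\begin{restatable}{cor}{detcor}\label{cor:det}
If the determinant of $K$ is not a sum of two squares, then $\gst(K)>0$.
\end{restatable}

Theorem~\ref{thm:main} comes from a statement about homology handles, which also applies to several handles at once.

\begin{restatable}{thm}{normthm}\label{thm:norm}
Let $Y_1,\dots,Y_r$ be distinguished homology handles. Suppose that the classes $\psi(Y_a)$ have order four and that their doubles are linearly independent over $\F_2$. Then there are a finite set $\mathcal P$ of primes and a constant $c>0$ such that, for all integers $n_1,\dots,n_r$,
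\[
\max_{p\in\mathcal P}\Bigl\|\sum_a n_aY_a\Bigr\|_{\F_p}\ \ge\ c\sum_a|n_a| .
\]
\end{restatable}

Since the filling in the definition of $\|\cdot\|_F$ is arbitrary, the resulting genus bound is not confined to the $4$-ball.

\begin{restatable}{cor}{surfacecor}\label{cor:surface}
Let $K_1,\dots,K_r$ be knots of algebraic order four such that $2K_1,\dots,2K_r$ are linearly independent over $\F_2$ in $\AC$. Then there is a constant $c>0$ with the following property. If $X$ is a closed oriented topological $4$-manifold with $H_1(X;\Z)=0$, and $\#_a\,n_aK_a$ bounds a null-homologous locally flat surface of genus $g$ in $X\smallsetminus\operatorname{int}B^4$, then
\[
2g+b_2(X)\ \ge\ c\sum_a|n_a| .
\]
\end{restatable}

For example, the hypothesis holds for any knots with vanishing signature functions and determinants $3p_1,\dots,3p_r$, where the $p_a>3$ are distinct primes congruent to $3$ modulo $4$.

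The proofs use a version of the Casson--Gordon signatures that does not depend on the degree of the cover. For an odd prime $p$, we single out a summand $E_p(Y)$ of $H^1(\wt Y;\Q_p)$. Each of its elements determines a character of a finite cyclic cover of $Y$. Averaging the associated signature defects over the circle, in the manner of Cochran--Orr--Teichner \cite{COT}, gives a function $f_Y\colon E_p(Y)\to\R$. We show that this obstruction obeys a dichotomy, whatever the algebraic order of $Y$ may be.

\begin{restatable}{thm}{dichotomythm}\label{thm:dichotomy}
Let $Y$ be a distinguished homology handle and let $p$ be an odd prime. At least one of the following holds.
\begin{enumerate}
\item There is a constant $c>0$ such that $\|nY\|_{\F_p}\ge c|n|$ for all integers $n$.
\item The space $E_p(Y)\oplus E_p(Y)$ has a $t$-invariant Lagrangian subspace on which $f_Y(x)+f_Y(y)=0$.
\end{enumerate}
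\end{restatable}

The argument has three parts. First, a filling of $N$ copies of $Y$ with little homology yields an isotropic subspace of $E_p(Y)^N$, of nearly half the dimension, on which $\sum_if_Y(x_i)$ is small; see Proposition~\ref{prop:filling}. This follows the pattern of the genus bounds of Gilmer \cite{Gi} and Cha \cite{Ch}.

Second, we show that $f_Y$ cannot vanish identically on an invariant subspace unless that subspace is isotropic; see Theorem~\ref{thm:nonvanishing}. As Livingston and Naik exploited in \cite{LN1}, a signature defect agrees modulo integers with a multiple of the self-linking number of its character. Averaging destroys this congruence, because the defect jumps at roots of a twisted Alexander polynomial. We recover what is needed by Galois conjugation. Replacing a character by its $a$th power conjugates these roots, but it multiplies the self-linking number by $a^2$ rather than by $a$. Since the number of roots is bounded, the two contributions cannot cancel for all $a$.

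Third, we prove that an approximate metabolizer forces almost all of the indecomposable summands of $(E_p(Y),f_Y)^N$ to cancel in pairs; see Theorem~\ref{thm:pairing}. The error term is removed with a Riesz product, a standard device from the theory of Sidon sets \cite{Ru}, and the pairs are then found by a compactness argument. A class of order four cannot cancel in pairs.

We do not answer Livingston's question in general, and our constants are not effective. Three questions remain close at hand.

\begin{ques}
Does $\|nY\|_\Q$ grow linearly in $n$ whenever $\psi(Y)$ has order four?
\end{ques}

\begin{ques}
Is there a positive lower bound for $\gst(K)$ that holds uniformly for all knots of algebraic order four?
\end{ques}

\begin{ques}
Which classes of order two in $\AC$ contain a knot with vanishing stable four-genus?
\end{ques}

\subsection*{Notation}

Throughout, $p$ is an odd prime, $\Z_p$ is the ring of $p$-adic integers, and $e\colon\Q_p/\Z_p\to\C^\times$ is given by $e(a/p^k)=\exp(2\pi ia/p^k)$. Four-manifolds are topological and oriented. A primitive class $\phi\in H^1(X;\Z)$ determines an infinite cyclic cover $\wt X$ with deck transformation $t$, and finite covers $X^{(n)}=\wt X/\langle t^n\rangle$. We write $\phi_n\in H^1(X^{(n)};\Z)$ for the primitive class that defines $\wt X\to X^{(n)}$. A subspace is called \emph{invariant} if $t$ maps it onto itself.

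\section{Homology handles, fillings, and metabelian signatures}

This section contains the topological constructions. We introduce the seminorm, the space $E_p(Y)$, and the function $f_Y$, and then show how a filling constrains them.

\subsection{A seminorm on the $\wt H_F$-cobordism group}

We refer to \cite{Ka} and \cite[Section~2]{KPT} for the group $\Omega_F^{\mathrm{top}}(S^1\times S^2)$. The inverse of $(Y,\phi)$ is $(-Y,\phi)$, and every distinguished homology handle satisfies $H_\ast(Y;F(t))=0$.

\begin{defn}
A \emph{filling} of a disjoint union of distinguished homology handles is a compact connected $4$-manifold $W$ bounded by that union, with a class in $H^1(W;\Z)$ extending the distinguished classes. We set
\[
\beta_F(W)\coloneqq\dim_{F(t)}H_2(W;F(t)),
\]
and we let $\|Y\|_F$ be the least value of $\beta_F(W)$ over all fillings of $Y$.
\end{defn}

Fillings exist because $\Omega_3(S^1)=0$. Gluing on an $F(t)$-acyclic cobordism does not change $\beta_F$, so $\|Y\|_F$ depends only on the class of $Y$. The cobordism from a disjoint union of handles to their circle sum is built from round $1$-handles along curves on which $\phi=1$, and it is $F(t)$-acyclic. Hence $\|\cdot\|_F$ is subadditive. Moreover, $Y_1\sqcup\dots\sqcup Y_N$ has a filling $W$ with
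\begin{equation}\label{eq:disjoint}
\beta_F(W)=\|Y_1+\dots+Y_N\|_F .
\end{equation}

\begin{lem}\label{lem:surface}
Let $X$ be a closed $4$-manifold with $H_1(X;\Z)=0$. If $K$ bounds a null-homologous locally flat surface $S$ of genus $g$ in $X\smallsetminus\operatorname{int}B^4$, then $\|S^3_0(K)\|_F\le2g+b_2(X)$ for every field $F$.
\end{lem}

\begin{proof}
The exterior $C$ of $S$ has $H_1(C;\Z)\cong\Z$, generated by a meridian $\mu$. Let $\phi$ be the dual class, and trivialize the normal bundle of $S$ so that $\phi$ vanishes on $S\times\{\mathrm{pt}\}$. Let $V$ be a handlebody with boundary $S\cup D^2$. Gluing $V\times S^1$ to $C$ along $S\times S^1$ gives a filling $W$ of $S^3_0(K)$ with $H_\ast(W;F(t))\cong H_\ast(C;F(t))$.

The rank of a matrix over $F[t^{\pm1}]$ can only drop on setting $t=1$. Thus $H_1(C,\mu;F)=0$ implies $H_1(C,\mu;F(t))=0$, and so $H_1(W;F(t))=0$. Since $\partial W$ is $F(t)$-acyclic, duality shows that $H_\ast(W;F(t))$ is concentrated in degree two. Its dimension is $\chi(C)=2g+b_2(X)$.
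\end{proof}

\subsection{Isometric structures}

Let $(Y,\phi)$ be a distinguished homology handle, and let $\Sigma\subset Y$ be a closed connected oriented surface dual to $\phi$. We use the same letter for a lift to $\wt Y$. The space $H^1(\wt Y;\Q)$ is finite-dimensional, and the characteristic polynomial of $t$ on it is a scalar multiple of the Alexander polynomial $\Delta_Y$. By Milnor duality \cite{Mi1}, the pairing
\[
b(x,y)\coloneqq\langle x\smile y,[\Sigma]\rangle
\]
is nonsingular, skew-symmetric, and preserved by $t$. Since $\Delta_Y(\pm1)\ne0$, the form $b(x,(t-t^{-1})y)$ is nonsingular and symmetric, and it has the same invariant isotropic subspaces as $b$.

For a field $\mathbb K$ of characteristic zero, we may therefore regard such triples $(H,b,t)$ over $\mathbb K$ as elements of Levine's Witt group $\G_{\mathbb K}$ of isometric structures. In this group, a triple with an invariant Lagrangian is zero, and $[H]=[I^\perp/I]$ for every invariant isotropic subspace $I$. We use the following results.

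\begin{itemize}
\item The group $\AC$ embeds in $\G_\Q$, which is the direct sum of its primary parts, indexed by symmetric irreducible polynomials \cite{Le2}. Up to a universal sign, the embedding takes $\psi(Y)$ to the class of $H^1(\wt Y;\Q)$ \cite{Er}, \cite[Section~2]{Ka}.
\item If an integral Seifert matrix with Alexander polynomial $\Delta$ has order four in $\AC$, then it has order four in $\G_{\Q_p}$ for some prime $p\equiv3\pmod4$ dividing $\Delta(-1)$ \cite[Theorem~3.1]{Li2}.
\end{itemize}

\begin{defn}
Let $E_p(Y)\subset H^1(\wt Y;\Q_p)$ be the sum of those primary components on which the eigenvalues of $t$ are $p$-adic units but not roots of unity.
\end{defn}

This set of eigenvalues is closed under inversion, so $E_p(Y)$ is an orthogonal summand.

\begin{lem}\label{lem:local}
Suppose that $\alpha=\sum_an_a\psi(Y_a)$ has order four. Then there is a prime $p\equiv3\pmod4$ dividing $\prod_a\Delta_{Y_a}(-1)$ such that $2\sum_an_a[E_p(Y_a)]\neq0$ in $\G_{\Q_p}$.
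\end{lem}

\begin{proof}
Let $H$ be the direct sum of $|n_a|$ copies of $H^1(\wt Y_a;\Q)$ for each $a$, with the form negated when $n_a<0$. Choose $p$ as in the second result above, so that $2[H\otimes\Q_p]\ne0$. Write
\[
H\otimes\Q_p=E\oplus H'\oplus(H_{\mathrm{cyc}}\otimes\Q_p),
\]
where $H'$ collects the eigenvalues that are not units and $H_{\mathrm{cyc}}\subset H$ collects the roots of unity. The components with eigenvalues of positive valuation form an invariant Lagrangian in $H'$, so $[H']=0$.

The class $[H_{\mathrm{cyc}}]\in\G_\Q$ is a sum of primary parts of $\alpha$, and so it is torsion. The primary part of $\G_\Q$ belonging to a cyclotomic polynomial is the Witt group of hermitian forms over the corresponding cyclotomic field \cite{Mi2}. A torsion class in that group has vanishing signatures, and hence even rank. Its double has vanishing signatures and trivial discriminant, so it is zero by Landherr's classification \cite{La}. Thus $2[H_{\mathrm{cyc}}]=0$, and $2[E]\ne0$.
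\end{proof}

\subsection{Defining the signature function}

For a closed oriented $3$-manifold $M$ and a unitary character $\alpha$ of $\pi_1M$, let $\rho(M,\alpha)=\eta(M,\alpha)-\eta(M)$ be the invariant of Atiyah--Patodi--Singer. If $M=\partial Z$ and $\alpha$ extends over $Z$, then
\begin{equation}\label{eq:aps}
\rho(M,\alpha)=\sigma(Z)-\sigma_\alpha(Z),
\end{equation}
where $\sigma_\alpha$ is the twisted signature \cite[Theorem~2.4]{APS}. The formula also holds for topological $Z$. Indeed, $Z$ becomes smoothable after connected sum with suitable closed simply connected manifolds \cite[Section~8.6]{FQ}, and this does not change the right-hand side.

Given a character $\chi$ of $\pi_1X^{(n)}$ and a number $\omega\in S^1$, we abbreviate $\chi\cdot\omega^{\phi_n}$ to $\chi\omega$.

Regard $x\in E_p(Y)$ as a homomorphism $H_1(\wt Y;\Z)\to\Q_p$, and let $L\subset E_p(Y)$ consist of those $x$ with values in $\Z_p$. Since its eigenvalues are units, $t$ preserves some lattice in $E_p(Y)$. Since $H_1(\wt Y;\Z)$ is finitely generated over $\Z[t^{\pm1}]$, a multiple of this lattice lies in $L$. As $L$ contains no line, it is itself a lattice, and $tL=L$.

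It follows that the character $e\circ x$ of $\pi_1\wt Y$ has $p$-power order and is fixed by $t^n$ for some $n>0$. It therefore extends to a character $\chi$ of $\pi_1Y^{(n)}\cong\pi_1\wt Y\rtimes\Z$ of $p$-power order.

\begin{defn}
With $n$ and $\chi$ as above, and with the circle given total measure one, we set
\[
f_Y(x)\coloneqq\frac1n\int_{S^1}\bigl(\rho(Y^{(n)},\chi\omega)-\rho(Y^{(n)},\omega)\bigr)\,d\omega .
\]
\end{defn}

The integrand is a step function; see Lemma~\ref{lem:step}. A different extension $\chi$ only rotates the variable in the first term. The value is also independent of $n$. Indeed, the integrand is a difference of two eta invariants, and the eta invariant of a pulled-back character $\alpha$ on $Y^{(dn)}$ equals $\sum_{\zeta^d=1}\eta(Y^{(n)},\alpha\zeta)$. Thus $f_Y$ is well defined. It is invariant under translation by $L$ and satisfies $f_Y(0)=0$. Reversing the orientation of $Y$ negates both $b$ and $f_Y$.

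\subsection{The constraint imposed by a filling}

\begin{lem}\label{lem:rank}
Let $X$ be a compact connected manifold with a primitive class $\phi$. If $\chi$ is a character of $\pi_1X^{(n)}$ of $p$-power order and $\omega$ is transcendental, then, for every $k$,
\[
\dim_\C H_k(X^{(n)};\C_{\chi\omega})\le n\dim_{\F_p(t)}H_k(X;\F_p(t)).
\]
\end{lem}

\begin{proof}
Let $\zeta$ generate the image of $\chi$. The representation $\chi s^{\phi_n}$ gives a finite free chain complex over $\Z[\zeta][s^{\pm1}]$. This ring embeds in $\C$ by $s\mapsto\omega$, and it maps to $\F_p(s)$ by $\zeta\mapsto1$. Under the second map the ranks of the differentials can only drop. Finally, taking $s=t^n$, we have $H_k(X^{(n)};\F_p(s))\cong H_k(X;\F_p(t))$, and $\F_p(t)$ has degree $n$ over $\F_p(s)$.
\end{proof}

\begin{prop}\label{prop:filling}
Let $W$ be a filling of $Y_1\sqcup\dots\sqcup Y_N$, set $\beta=\beta_{\F_p}(W)$, and let $\Delta$ be a nonzero polynomial divisible by each $\Delta_{Y_i}$. Then $\bigoplus_iE_p(Y_i)$ has an invariant isotropic subspace $P$ such that
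\[
\dim P^\perp/P\le\beta\deg\Delta
\qquad\text{and}\qquad
\Bigl|\sum_if_{Y_i}(x_i)\Bigr|\le2\beta\quad\text{for all }(x_i)\in P .
\]
\end{prop}

\begin{proof}
Set $\Lambda=\Q_p[t^{\pm1}]$ and $A=H_1(\partial W;\Lambda)$. Let $T$ be the torsion submodule of $H_1(W;\Lambda)$, which contains the image of $A$. A $\Lambda$-linear projection onto $T$ identifies the dual space $T^\ast$ with a finite-dimensional invariant subspace of $H^1(\wt W;\Q_p)$. Let $P_0$ be its image in $H^1(\partial\wt W;\Q_p)$. Then $\dim P_0$ is the rank of the map $A\to T$.

We first show that $P_0$ is isotropic. There is a proper map $\wt W\to\R$ lifting a map $W\to S^1$ that represents $\phi$. The pullback of the generator of $H^1_c(\R)$ is dual to a class in $H_3(\wt W,\partial\wt W)$ with boundary $\pm\sum_i[\Sigma_i]$. Hence cup products of classes on $\wt W$ vanish on $\sum_i[\Sigma_i]$.

Next, let $D\subset A$ be the image of $H_2(W,\partial W;\Lambda)$, and let $D_0\subset D$ be the image of its torsion submodule. Exactness gives $\dim D=\dim A-\dim P_0$. By duality and the universal coefficient theorem, the boundary map on the torsion submodule is identified with
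\[
\operatorname{Ext}^1_\Lambda(T,\Lambda)\longrightarrow\operatorname{Ext}^1_\Lambda(A,\Lambda).
\]
On finitely generated torsion modules, $\operatorname{Ext}^1_\Lambda(-,\Lambda)$ is exact and preserves dimension. Hence $\dim D_0=\dim P_0$. The module $H_2(W,\partial W;\Lambda)$ has rank $\beta_\Q(W)$, which is at most $\beta$ by Lemma~\ref{lem:rank}. Thus $D/D_0$ is generated by $\beta$ elements and annihilated by $\Delta$, and
\[
\dim P_0^\perp/P_0=\dim A-2\dim P_0=\dim D/D_0\le\beta\deg\Delta .
\]
Put $P=P_0\cap\bigoplus_iE_p(Y_i)$. Since $P_0$ is the sum of its primary components, $P$ satisfies the same bound inside $\bigoplus_iE_p(Y_i)$.

Finally, each $(x_i)\in P$ is the restriction of a class $\xi$ in the part of $T^\ast$ where the eigenvalues of $t$ are units. As in the definition of $f_Y$, the character $e\circ\xi$ extends to a character $\chi$ of $p$-power order on some $\pi_1W^{(n)}$. By \eqref{eq:aps},
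\[
\sum_i\bigl(\rho(Y_i^{(n)},\chi\omega)-\rho(Y_i^{(n)},\omega)\bigr)=\sigma_\omega(W^{(n)})-\sigma_{\chi\omega}(W^{(n)}).
\]
By Lemma~\ref{lem:rank}, the right-hand side has absolute value at most $2n\beta$ for almost every $\omega$. Integrating and dividing by $n$ finishes the proof.
\end{proof}

\section{Nonvanishing of metabelian signatures}

Proposition~\ref{prop:filling} would be of no use if $f_Y$ were zero. In this section we show that the pairing $b$ prevents this. We fix $Y$ and write $g$ for the genus of $\Sigma$.

\subsection{Signature defects modulo integers}

Let $M$ be a closed oriented $3$-manifold. We regard a character $\chi$ of $p$-power order as a class in $H^1(M;\Q_p/\Z_p)$, with Bockstein $\mathsf B\chi\in H^2(M;\Z_p)$. Its \emph{self-linking number} is
\[
\lambda(\chi)\coloneqq\langle\chi\smile\mathsf B\chi,[M]\rangle\in\Q_p/\Z_p\subset\Q/\Z .
\]
Note that $\lambda(\chi^a)=a^2\lambda(\chi)$.

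Now let $M=Y^{(n)}$, and let $\mathbb K$ be the cyclotomic field generated by the values of $\chi$. We denote by $\Delta_\chi\in\mathbb K[s]$ the order of the module $H_1(M;\mathbb K[s^{\pm1}])$, with coefficients twisted by $\chi s^{\phi_n}$. This module is torsion by Lemma~\ref{lem:rank}, and we normalize $\Delta_\chi$ to have constant term one.

\begin{lem}\label{lem:step}
We have $\deg\Delta_\chi\le2g$. Outside a finite set, $\omega\mapsto\rho(Y^{(n)},\chi\omega)$ agrees with a step function with the following properties.
\begin{enumerate}
\item Its values lie in $2\kappa\lambda(\chi)+\Z$, where $\kappa=\pm1$ is a universal sign.
\item It jumps only at roots of $\Delta_\chi$, and the absolute values of its jumps sum to at most $4g$.
\end{enumerate}
\end{lem}

\begin{proof}
The module in question is $H_1(\wt Y;\mathbb K_\chi)$. Being finite-dimensional, it is carried by a compact subset of $\wt Y$, which powers of $t^n$ move to either side of $\Sigma$. Every class is therefore supported on each side, and by the Mayer--Vietoris sequence it comes from $H_1(\Sigma;\mathbb K_\chi)$. This space has dimension at most $2g$.

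Let $m$ be the order of $\chi$. The bordism group $\Omega_3(B(\Z/m\times\Z))\cong\Z/m$ is detected by $\lambda$. It is generated by the lens space $L(m,1)$, with its standard character $\chi_0$ and the trivial map to $\Z$. For this generator $\lambda(\chi_0)=\pm1/m$, while $\rho(L(m,1),\chi_0)\equiv\pm2/m$ modulo $\Z$ by \cite[Lemma~3.1]{CG1}. Choose a bordism $Z$ over $\Z/m\times\Z$ between $Y^{(n)}$ and a union of copies of the generator; when $m=1$, choose a null-bordism. Then \eqref{eq:aps} shows that
\[
\rho(Y^{(n)},\chi\omega)=\theta-\sigma_{\chi\omega}(Z)
\]
for a constant $\theta\in2\kappa\lambda(\chi)+\Z$.

Represent the intersection form on $H_2(Z;\mathbb K[s^{\pm1}])$ modulo torsion by a hermitian matrix $R(s)$. Then $\sigma_{\chi\omega}(Z)$ is the signature of $R(\omega)$ for all but finitely many $\omega$. The cokernel of $R(s)$ is a subquotient of $H_1(\partial Z;\mathbb K[s^{\pm1}])$, and the lens spaces are acyclic with these coefficients. Hence $\det R(s)$ divides $\Delta_\chi$. The jump of the signature at a point $z$ is at most twice the nullity of $R(z)$, and so at most twice the multiplicity of $z$ as a root of $\Delta_\chi$.
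\end{proof}

\begin{lem}\label{lem:selflinking}
Suppose that $x\in E_p(Y)$ and that $y=(t^n-1)x$ lies in $L$. If $\chi$ is a character of $\pi_1Y^{(n)}$ of $p$-power order extending $e\circ x$, then $\lambda(\chi)=\pm b(x,y)$ in $\Q_p/\Z_p$.
\end{lem}

\begin{proof}
Cut $Y^{(n)}$ along $\Sigma$, and regard the result as a fundamental domain for $t^n$ in $\wt Y$. On this domain, $\chi$ lifts to the $\Q_p$-valued class $x$. The restrictions of $x$ to the two copies of $\Sigma$ differ by $\pm y|_\Sigma$, which is a $\Z_p$-valued class. Hence $\mathsf B\chi$ is, up to sign, the image of $y|_\Sigma$ under the Mayer--Vietoris map $\partial\colon H^1(\Sigma;\Z_p)\to H^2(Y^{(n)};\Z_p)$. It follows that
\[
\lambda(\chi)=\pm\langle\chi\smile\partial(y|_\Sigma),[Y^{(n)}]\rangle=\pm\langle\chi\smile y,[\Sigma]\rangle=\pm b(x,y).\qedhere
\]
\end{proof}

\subsection{Galois conjugation}

\begin{thm}\label{thm:nonvanishing}
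If $f_Y$ vanishes identically on an invariant subspace $U\subset E_p(Y)$, then $U$ is isotropic.
\end{thm}

\begin{proof}
We first bound the orders of the self-linking numbers that come from $U$. Let $x\in U$, let $\chi$ be an extension of $e\circ x$ to some $\pi_1Y^{(n)}$ of $p$-power order, and put $\zeta=e(2\kappa\lambda(\chi))$.

If a step function $h$ on the circle has values in $\theta+\Z$ and jumps by $m_z$ at the point $z$, then
\[
\exp\Bigl(2\pi i\int_{S^1}h\Bigr)=\exp(2\pi i\theta)\prod_zz^{-m_z}.
\]
Let $a$ be an integer prime to $p$. We apply this formula to both terms in the equation $f_Y(ax)=0$. By Lemma~\ref{lem:step}, we find that $\zeta^{a^2}$ is a product of at most $8g$ factors, each of which is a root of $\Delta_{\chi^a}\Delta_1$ or the inverse of one. Here $\Delta_1\in\Q[s]$ is the polynomial of the trivial character of $\pi_1Y^{(n)}$.

Let $\tau$ be an automorphism of $\overline\Q$ that raises the values of $\chi$ to the power $a$. Then $\tau(\Delta_\chi)=\Delta_{\chi^a}$ and $\tau(\Delta_1)=\Delta_1$. Applying $\tau^{-1}$, we see that
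\[
\zeta^a=\tau^{-1}(\zeta^{a^2})
\]
is a product of at most $8g$ factors, each of which is a root of $\Delta_\chi\Delta_1$ or the inverse of one. This polynomial does not depend on $a$, and it has degree at most $4g$. Thus $\zeta^a$ takes at most $(8g+1)^{8g}$ values as $a$ varies. Consequently the order of $\zeta$, and hence that of $\lambda(\chi)$, is bounded in terms of $g$ alone.

Now suppose that $U$ is not isotropic. Choose $n_0>0$ such that $t^{n_0}$ is the identity on $L/pL$, and put $\Theta=\log t^{n_0}$. This operator preserves $U$, is skew-adjoint for $b$, and satisfies $\Theta L\subset pL$. It is invertible, because no eigenvalue of $t$ is a root of unity. Therefore $b(x,\Theta y)$ is a nonzero symmetric form on $U$, and there is some $x_0\in U\cap L$ with $b(x_0,\Theta x_0)\ne0$.

For $j>0$, set $x=p^{-j}x_0$ and $n=n_0p^j$. Expanding $t^n=\exp(p^j\Theta)$ gives
\[
t^n-1=p^j\Theta+p^{2j}R_j,\qquad R_jL\subset L .
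\]
Thus $(t^n-1)x\in L$, and by Lemma~\ref{lem:selflinking} the corresponding self-linking number is
\[
\pm\bigl(p^{-j}b(x_0,\Theta x_0)+b(x_0,R_jx_0)\bigr).
\]
The second term is $p$-adically bounded, so the order of this element of $\Q_p/\Z_p$ tends to infinity with $j$. This contradicts the bound obtained above.
\end{proof}

\section{Signed forms and approximate metabolizers}\label{sec:pairing}

This section involves no topology. We abstract the properties of $(E_p(Y),b,t,f_Y)$ and show that an approximate metabolizer can exist only when almost all summands cancel in pairs.

\subsection{Signed forms}

\begin{defn}
A \emph{signed form} $X=(E,b,t,f)$ consists of a finite-dimensional $\Q_p$-vector space $E$, a nonsingular skew-symmetric form $b$, an isometry $t$ without eigenvalue $\pm1$, and a function $f\colon E\to\R$ with $f(0)=0$. We require $f$ to be invariant under translation by some lattice $L$ with $tL=L$.

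We set $-X=(E,-b,t,-f)$. In a direct sum, the spaces are orthogonal and the functions are added. For $\gamma\ge0$, a \emph{$\gamma$-metabolizer} is an invariant isotropic subspace $P$ such that $\dim P^\perp/P\le\gamma$ and $|f|\le\gamma$ on $P$.
\end{defn}

\begin{defn}
An invariant isotropic subspace $I\subset E$ is \emph{reducing} if $f(x+u)=f(x)$ for all $x\in I^\perp$ and $u\in I$. In this case $I^\perp/I$ is again a signed form, called a \emph{reduction} of $X$. We say that $X$ is
\begin{itemize}
\item \emph{reduced} if it has no nonzero reducing subspace;
\item \emph{nondegenerate} if every invariant subspace on which $f$ vanishes is isotropic;
\item \emph{prime} if it is nonzero, reduced, nondegenerate, and not a direct sum of two nonzero signed forms.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:reduction}
Every nondegenerate signed form becomes a direct sum of prime forms after finitely many reductions. If a signed form has a $\gamma$-metabolizer, then so does each of its reductions.
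\end{lem}

\begin{proof}
Nondegeneracy passes to reductions and to direct summands. A reducing subspace of a summand is reducing for the whole sum, so summands of a reduced form are reduced. The first assertion follows by induction on the dimension.

Let $P$ be a $\gamma$-metabolizer and let $I$ be reducing. The image $P'$ of $P\cap I^\perp$ in $I^\perp/I$ is invariant and isotropic, and $|f|\le\gamma$ on it. Its orthogonal complement is the image of $P^\perp\cap I^\perp$. Thus $(P')^\perp/P'$ is a subquotient of $P^\perp/P$.
\end{proof}

\subsection{Removing the error term}

Fix a finite list of signed forms, each with a choice of lattice. Consider a direct sum $X=\bigoplus_iX_i$ of at most $N$ forms from the list, with data $E=\bigoplus E_i$, $L=\bigoplus L_i$, and $f=\sum f_i$. Let $L^\#=\bigoplus L_i^\#$ be the dual lattice with respect to $b$.

For $k>0$, the character group of $p^{-k}L_i/L_i$ is
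\[
V_i\coloneqq L_i^\#/p^kL_i^\#,\qquad\text{with}\qquad\eta(x)\coloneqq e(b(\eta,x)).
\]
Let $h_k$ be the largest order of such a group for the forms in the list. On $p^{-k}L_i$ we have a Fourier expansion
\[
f_i=\sum_{\eta\in V_i}w_i(\eta)\,\eta .
\]
We call a pair $(i,\eta)$ a \emph{label at $i$}, and we call $w_i(\eta)$ its \emph{weight}. We also regard a label as a character of $p^{-k}L/L$.

Given a subspace $P\subset E$, let $G$ be the image of $P\cap p^{-k}L$ in $p^{-k}L/L$. Two labels lie in the same \emph{class} if they restrict to the same character of $G$. The Fourier coefficient $\wh f(\xi)$ of $f|_G$ at a character $\xi$ is then the total weight of the corresponding class.

\begin{lem}\label{lem:exact}
For every $k$ and $\delta>0$, there is an $\epsilon>0$, independent of $N$ and $X$, with the following property. If $X$ has an $\epsilon N$-metabolizer, then it has an invariant isotropic subspace $P'$ such that $\dim(P')^\perp/P'\le\delta N$ and $f$ vanishes on $P'\cap p^{-k}L$.
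\end{lem}

\begin{proof}
Let $P$ be an $\epsilon N$-metabolizer. Let $d\ge1$ bound the dimensions of the forms in the list, and put $\delta'=\delta/(8d)$. There are at most $h_kN$ labels, and their weights belong to a fixed finite set. Hence $\sum_\xi|\wh f(\xi)|\le CN$ for a constant $C$.

Choose an integer $m\ge h_k/\delta'$, and call a class \emph{large} if it contains more than $m$ labels. There are at most $\delta'N$ large classes. The total weights of the other classes belong to a fixed finite set, so the nonzero ones have absolute value at least some constant $c_0>0$.

Let $\Xi$ be the set of characters $\xi$ of $G$ with $|\wh f(\xi)|\ge c_0$. Choose $\xi_1,\dots,\xi_r\in\Xi$ generating the same group as $\Xi$, in such a way that no $\xi_a$ lies in the group generated by its predecessors. Since $p$ is odd, neither does $\xi_a^2$. Therefore the products $\prod_a\xi_a^{n_a}$ with $n_a\in\{0,\pm1\}$ are distinct.

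For $0<\tau\le1$, form the Riesz product
\[
R\coloneqq\prod_{a=1}^r\bigl(1+\tau\operatorname{Re}(\theta_a\xi_a)\bigr),\qquad\theta_a\coloneqq\wh f(\xi_a)/|\wh f(\xi_a)| .
\]
It is nonnegative and has mean one. Its Fourier coefficients at $\xi_a$ and $\xi_a^{-1}$ are $\tau\theta_a/2$ and $\tau\bar\theta_a/2$. Its other nonconstant coefficients have absolute value at most $\tau^2$. The means of $f$ and of $fR$ over $G$ both have absolute value at most $\epsilon N$. Parseval's formula now gives
\[
\tau rc_0\le\tau\sum_a|\wh f(\xi_a)|\le2\epsilon N+\tau^2CN .
\]
Choosing first $\tau$ and then $\epsilon$ small, we obtain $r\le\delta'N$. We may also assume that $\epsilon\le\delta/2$.

Pick one label from each large class and one from the class of each $\xi_a$. These lie at a set of at most $2\delta'N$ indices. Let $P'$ consist of the vectors in $P$ that vanish at these indices. Then $P'$ is invariant and isotropic, and
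\[
\dim(P')^\perp/P'\le\epsilon N+4d\delta'N\le\delta N .
\]
Every character with $\wh f(\xi)\ne0$ is trivial on $P'\cap p^{-k}L$. Hence $f$ is constant there, with value $f(0)=0$.
\end{proof}

\subsection{Cancellation in pairs}

\begin{thm}\label{thm:pairing}
Fix a finite list of prime signed forms and a number $\delta>0$. Then there is an $\epsilon>0$ with the following property. If a direct sum $\bigoplus_iX_i$ of at most $N$ forms from the list has an $\epsilon N$-metabolizer, then all but at most $\delta N$ of its indices can be grouped into disjoint pairs $\{i,j\}$ with $X_i\cong-X_j$.
\end{thm}

\begin{proof}
Suppose not. By Lemma~\ref{lem:exact}, for each $k$ we can find an integer $N$, a sum of at most $N$ forms that admits no such grouping, and an invariant isotropic subspace $P$ of this sum, such that $f$ vanishes on $P\cap p^{-k}L$ and
\[
z\coloneqq\dim P^\perp/P\le\frac{\delta N}{10kh_k^2}.
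\]
All these objects depend on $k$, as do those constructed in Step~1, but we omit $k$ from the notation. Every class of labels now has total weight zero.

\smallskip
\noindent\emph{Step 1: discarding a small set of indices.}
Let $Q$ and $\bar P$ be the images of $P^\perp\cap L^\#$ and $P\cap L^\#$ in $\bigoplus_iV_i$. Then $Q$ is the annihilator of $G$, so two labels are in the same class exactly when their difference lies in $Q$. Put
\[
Q_i\coloneqq Q\cap V_i,\qquad Q_{ij}\coloneqq Q\cap(V_i\oplus V_j),
\]
and let $\pi_i$ be the projection to $V_i$.

Choose an integer $c$, depending only on the list, such that $p^cb$ is integral on $L^\#$. It induces a pairing $\langle\,,\rangle$ on $\bigoplus_iV_i$ with values in $\Z/p^k$, for which $\bar P$ is orthogonal to $Q$.

Call an element of $Q$ \emph{local} if it is supported on at most two indices. The group $Q/\bar P$ has order $p^{kz}$. Hence the subgroup generated by the images of all local elements is generated by at most $kz$ of them. Let $B$ be the union of their supports, so that $|B|\le2kz$. Every local element is congruent modulo $\bar P$ to an element supported in $B$. Consequently:
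\begin{equation}\label{eq:orthogonal}
\text{any two local elements supported outside $B$ are orthogonal.}
\end{equation}

Say that a class \emph{meets} an index if it contains a label at that index. Let $B_1$ be the set of indices outside $B$ that are met by some class which meets $B$ and meets at most two indices outside $B$. At most $h_k|B|$ classes meet $B$, so $|B_1|\le2h_k|B|$. By construction:
\begin{equation}\label{eq:avoid}
\begin{gathered}
\text{if a class meets an index outside $B\cup B_1$ and meets}\\
\text{at most two indices outside $B$, then it does not meet $B$.}
\end{gathered}
\end{equation}

Call distinct indices $i,j\notin B$ \emph{linked} if $\pi_jQ_{ij}$ is not isotropic. By \eqref{eq:orthogonal}, this relation is symmetric, and for fixed $j$ the subgroups $\pi_jQ_{ij}$ are mutually orthogonal. Each nonisotropic one therefore contains an element that lies in none of the others. Thus $j$ is linked to at most $h_k$ indices. Let $B_2$ be the set of indices linked to some index in $B_1$. Then
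\[
|B\cup B_1\cup B_2|\le2kz(1+2h_k+2h_k^2)\le\delta N .
\]

Finally, put $a=\lfloor k/3\rfloor$. Call distinct indices $i,j\notin B$ \emph{partners} if
\[
X_i\cong-X_j,\qquad\pi_iQ_{ij}\supset p^aV_i,\qquad\pi_jQ_{ij}\supset p^aV_j .
\]
When $k$ is large, no subgroup $p^aV_i$ is isotropic. By \eqref{eq:orthogonal}, each index then has at most one partner. Since no grouping exists, for every large $k$ some index outside $B\cup B_1\cup B_2$ has no partner. We will contradict this.

\smallskip
\noindent\emph{Step 2: passing to a limit.}
Fix a nonprincipal ultrafilter on the positive integers. The phrase ``for most $k$'' will mean for all $k$ in a set belonging to this ultrafilter. From now on, $i$, $j$, and $l$ denote sequences of indices outside $B$, one for each $k$. Two sequences are identified if they agree for most $k$. Since the list is finite, each sequence $i$ determines a single form $X_i$ that occurs for most $k$.

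Given invariant subgroups $S_k\subset V_i$, consider all sequences in $L_i^\#$ whose $k$th term reduces to an element of $S_k$ for most $k$. Each such sequence has a limit along the ultrafilter, because $L_i^\#$ is compact. These limits form an invariant $\Z_p$-module, and we write $\lim S_k\subset E_i$ for its $\Q_p$-span. We use the same notation for subgroups of $V_i\oplus V_j$. By compactness, $\lim$ commutes with projection to a factor. It also has the following two properties.
\begin{enumerate}
\item[(a)] If $x$ is orthogonal to $\lim S_k$, then, for most $k$, we have $\eta(x)=1$ for all $\eta\in S_k$.
\item[(b)] If $\lim S_k=E_i$, then $S_k\supset p^aV_i$ for most $k$.
\end{enumerate}
For (a), a limit $y$ of counterexamples would satisfy $b(y,x)\notin\Z_p$. For (b), the module of limits contains $p^mL_i^\#$ for some fixed $m$. Hence $p^mV_i\subset S_k+p^{m+1}V_i$ for most $k$, and so $p^mV_i\subset S_k$.

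For $j\neq i$, define invariant subspaces of $E_i$ by
\[
I\coloneqq\lim Q_i,\qquad U_{ij}\coloneqq\lim\pi_iQ_{ij},\qquad U\coloneqq I+\sum_{j\ne i}U_{ij}.
\]
By \eqref{eq:orthogonal}, the subspace $I$ is orthogonal to $U$, and $U_{ij}$ is orthogonal to $U_{il}$ when $j\ne l$.

Property (a) holds uniformly over indices. That is, if $x$ is orthogonal to every $U_{il}$, then for most $k$ we have $\eta(x)=1$ on $\pi_iQ_{il}$ simultaneously for all indices $l\ne i$ outside $B$. Otherwise, the offending indices would form a sequence violating (a). The same is true if one sequence $j$ is excluded from both the hypothesis and the conclusion.

\smallskip
\noindent\emph{Step 3: the structure at one index.}
Suppose that $i\notin B\cup B_1$ for most $k$. We claim that $U_{ij}=E_i$ for exactly one sequence $j$, and that $U_{il}=0$ for all other sequences $l$.

The labels at $i$ in a given class form a coset of $Q_i$. If the class meets another index $l\notin B$, then this coset lies in $\pi_iQ_{il}$. If it does not, then the coset is the entire class by \eqref{eq:avoid}, and so its total weight is zero. We conclude that
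\begin{equation}\label{eq:test}
\sum_{\eta\in V_i}w_i(\eta)\,\Phi(\eta)=0
\end{equation}
for any function $\Phi$ that is constant on cosets of $Q_i$ and vanishes on $\pi_iQ_{il}$ for all $l\ne i$ outside $B$.

Let $x\in I^\perp$ and $u\in U^\perp$. By (a), for most $k$ the function $\Phi(\eta)=\eta(x)(\eta(u)-1)$ satisfies these conditions, and \eqref{eq:test} reads
\[
f_i(x+u)=f_i(x).
\]
Since $I\subset U^\perp$, this shows that $I$ is reducing. Hence $I=0$, and $f_i$ is invariant under translation by $U^\perp$. In particular, $f_i$ vanishes on $U^\perp$, which is then isotropic by nondegeneracy. It is therefore reducing, so $U^\perp=0$. Thus the mutually orthogonal subspaces $U_{ij}$ span $E_i$, and $E_i$ is their orthogonal direct sum.

Choose $j$ with $U_{ij}\ne0$, and let $u\in U_{ij}$ and $u'\in U_{ij}^\perp$. For most $k$, the function $\Phi(\eta)=(\eta(u)-1)(\eta(u')-1)$ satisfies the conditions for \eqref{eq:test}. Indeed, it is constant on cosets of $Q_i$ because $I=0$, its second factor vanishes on $\pi_iQ_{ij}$, and its first factor vanishes on $\pi_iQ_{il}$ for all $l\ne j$. We obtain
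\[
f_i(u+u')=f_i(u)+f_i(u').
\]
So $X_i$ splits as a direct sum of signed forms on $U_{ij}$ and $U_{ij}^\perp$. Since $X_i$ is prime, $U_{ij}=E_i$, and the claim follows.

\smallskip
\noindent\emph{Step 4: finding a partner.}
Let $i$ be a sequence of indices outside $B\cup B_1\cup B_2$ without partners, and let $j$ be the sequence provided by Step~3. By (b), the indices $i$ and $j$ are linked for most $k$. Hence $j\notin B\cup B_1$, and Step~3 applies to $j$ as well.

Put $\Gamma=\lim Q_{ij}\subset E_i\oplus E_j$. It is invariant, and it is isotropic by \eqref{eq:orthogonal}. Its projections are $U_{ij}=E_i$ and $U_{ji}$. The second projection is nonzero, since $E_i$ is not isotropic, so $U_{ji}=E_j$ by Step~3. An isotropic subspace that projects onto both factors meets each of them trivially. Therefore $\Gamma$ is the graph of a $t$-equivariant isomorphism $\alpha\colon E_i\to E_j$ that negates $b$.

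Let $x\in E_i$ and put $v=(x,\alpha x)$. Since $f_i(0)=f_j(0)=0$, for large $k$ we have
\[
f_i(x)+f_j(\alpha x)=\sum_{\eta\in V_i}w_i(\eta)(\eta(v)-1)+\sum_{\eta\in V_j}w_j(\eta)(\eta(v)-1).
\]
The vector $v$ is orthogonal to $\Gamma$. By (a), for most $k$ the value $\eta(v)$ depends only on the class of a label $\eta$ at $i$ or $j$. We group the terms by class.

If a class meets a third index outside $B$, then its labels at $i$ and $j$ have $\eta(v)=1$ for most $k$. This follows from the uniform version of (a), since $U_{il}=U_{jl}=0$ for all $l\ne i,j$. Any other class that appears consists only of labels at $i$ and $j$, by \eqref{eq:avoid}, so the weights appearing in the sum add up to zero. Thus $f_i(x)+f_j(\alpha x)=0$.

This proves that $X_i\cong-X_j$. Together with (b), it shows that $i$ and $j$ are partners for most $k$, which is the desired contradiction.
\end{proof}

\section{Linear growth of the four-genus}

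It remains to put the three ingredients together. We do this by counting prime summands.

\subsection{Counting prime summands}

Fix distinguished homology handles $Y_1,\dots,Y_r$ and an odd prime $p$. The signed forms
\[
X_p(Y_a)\coloneqq(E_p(Y_a),b,t,f_{Y_a})
\]
are nondegenerate by Theorem~\ref{thm:nonvanishing}. Using Lemma~\ref{lem:reduction}, reduce each of them to a direct sum $X'_a$ of prime forms, and fix these decompositions.

Consider the pairs $\{S,-S\}$ of isomorphism classes with $S\not\cong-S$ that occur among the summands. Choose representatives $S_1,\dots,S_m$, one from each pair. For $\mathbf n=(n_1,\dots,n_r)\in\Z^r$, let $X'(\mathbf n)$ be the sum over $a$ of $|n_a|$ copies of $\operatorname{sign}(n_a)X'_a$. Define
\[
\mu_p\colon\Z^r\longrightarrow\Z^m
\]
by letting the $\ell$th coordinate of $\mu_p(\mathbf n)$ be the number of summands $S_\ell$ in $X'(\mathbf n)$ minus the number of summands $-S_\ell$. This map is linear. If $\mu_p(\mathbf n)=0$, then $X'(\mathbf n)\cong-X'(\mathbf n)$. Since reduction preserves Witt classes,
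\begin{equation}\label{eq:witt}
\mu_p(\mathbf n)=0\quad\text{implies}\quad2\sum_an_a[E_p(Y_a)]=0\ \text{ in }\G_{\Q_p}.
\end{equation}
We write $|\cdot|$ for the $\ell^1$-norm.

\begin{prop}\label{prop:count}
For every $\delta>0$ there is an $\epsilon>0$ such that, for all $\mathbf n\in\Z^r$,
\[
\Bigl\|\sum_an_aY_a\Bigr\|_{\F_p}\le\epsilon|\mathbf n|\quad\text{implies}\quad|\mu_p(\mathbf n)|\le\delta|\mathbf n| .
\]
\end{prop}

\begin{proof}
We may assume that $\mathbf n\neq0$. Let $D\ge1$ bound the number of prime summands of each $X'_a$, and set $N=D|\mathbf n|$. Put $\Delta=\prod_a\Delta_{Y_a}$ and $C=\max(2,\deg\Delta)$.

Suppose that the hypothesis holds. Apply \eqref{eq:disjoint} and Proposition~\ref{prop:filling} to the disjoint union of $|n_a|$ copies of $\operatorname{sign}(n_a)Y_a$ for each $a$. The corresponding sum of signed forms has a $C\epsilon N$-metabolizer. By Lemma~\ref{lem:reduction}, so does $X'(\mathbf n)$. This is a sum of at most $N$ prime forms from a list that does not depend on $\mathbf n$.

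If $\epsilon$ is small enough, Theorem~\ref{thm:pairing} groups all but $(\delta/D)N=\delta|\mathbf n|$ of the summands into pairs of opposite forms. These pairs contribute nothing to $\mu_p(\mathbf n)$.
\end{proof}

\subsection{Proofs of the main results}

We restate each result of the introduction before proving it.

\dichotomythm*

\begin{proof}
Take $r=1$ and $Y_1=Y$. If $\mu_p(1)\ne0$, then $|\mu_p(n)|\ge|n|$ for all $n$. Proposition~\ref{prop:count} with $\delta=1/2$ gives the first alternative.

If $\mu_p(1)=0$, there is an isomorphism $X'_1\to-X'_1$. Its graph is an invariant Lagrangian of $X'_1\oplus X'_1$ on which the function vanishes. Taking its preimage under the successive reductions gives the second alternative.
\end{proof}

\normthm*

\begin{proof}
Let $\mathcal P$ be the set of primes $p\equiv3\pmod4$ dividing $\prod_a\Delta_{Y_a}(-1)$. We claim that the linear map $(\mu_p)_{p\in\mathcal P}$ is injective.

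Otherwise its kernel contains a primitive vector $\mathbf n$. Some $n_a$ is odd, so the independence hypothesis shows that $\sum_an_a\psi(Y_a)$ has order four. By Lemma~\ref{lem:local}, we have $2\sum_an_a[E_p(Y_a)]\ne0$ for some $p\in\mathcal P$. This contradicts \eqref{eq:witt}.

It follows that there is a $\delta>0$ such that $\max_{p\in\mathcal P}|\mu_p(\mathbf n)|>\delta|\mathbf n|$ for all $\mathbf n\ne0$. Apply Proposition~\ref{prop:count} with this $\delta$ to each $p\in\mathcal P$, and let $c$ be the least of the resulting constants $\epsilon$.
\end{proof}

\surfacecor*

\begin{proof}
Apply Theorem~\ref{thm:norm} to the handles $Y_a=S^3_0(K_a)$. Since zero-surgery is a homomorphism, $S^3_0(\#_a\,n_aK_a)$ represents $\sum_an_aY_a$ over every field. The inequality now follows from Lemma~\ref{lem:surface}.
\end{proof}

\mainthm*

\begin{proof}
Suppose that $K$ has infinite algebraic order. Then its Levine--Tristram signature function is nonzero on an open arc \cite{Le2}. For a transcendental point $\omega$ of this arc, the signature bound $|\sigma_\omega(nK)|\le2g_4(nK)$, which holds for locally flat surfaces \cite{Po}, shows that $\gst(K)>0$.

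Suppose that $K$ has algebraic order four. Then Corollary~\ref{cor:surface}, with $r=1$ and $X=S^4$, gives $2g_4(nK)\ge cn$ for all $n>0$. Again $\gst(K)>0$. The only remaining orders in $\AC$ are one and two.
\end{proof}

\detcor*

\begin{proof}
Some prime $p\equiv3\pmod4$ divides the determinant to an odd power. For a Seifert matrix $V$, the second residue of $V+V^T$ at $p$ is then a form of odd rank over $\F_p$. Such a form has order four in the Witt group $W(\F_p)\cong\Z/4$. Hence the algebraic order of $K$ exceeds two, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
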